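\documentclass[10pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{question}[theorem]{Question}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\ve}{\varepsilon}
\newcommand{\defeq}{\coloneqq}
\newcommand{\dn}[1]{{\downarrow}#1}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}

\title{Counting arbitrary graphs in locally dense graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

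\begin{abstract}
A graph is locally dense, with density $d$, if all of its linear-sized vertex sets have edge density at least $d$. Kohayakawa, Nagle, R\"{o}dl, and Schacht conjectured that every fixed graph $F$ has homomorphism density at least $d^{e(F)}-o(1)$ in such a host. We prove this for every graph $F$ up to a logarithmic factor in the exponent: the density is at least $d^{O(e(F)\log e(F))}-o(1)$. The logarithm disappears whenever the degeneracy of $F$ is comparable to its average degree. By the same method, we prove the conjecture exactly for the join of an arbitrary comparability graph with any nonempty graph that satisfies the conjecture. This contains the recent theorem of H.~Lee on cographs.
\end{abstract}

\section{Introduction}\label{sec:intro}

How many copies of a graph $F$ must a host graph $G$ contain if no large part of $G$ is sparse? We write $t(F,G)$ for the number of homomorphisms from $F$ to $G$, and
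\[
    q(F,G)\defeq \frac{t(F,G)}{v(G)^{v(F)}}
\]
for their density. For $0<\rho,d<1$, an $n$-vertex graph $G$ is \emph{$(\rho,d)$-dense} if $e_G(U)\geq \frac d2|U|^2$ whenever $U\subseteq V(G)$ and $|U|\geq\rho n$. This is a one-sided form of the quasirandomness of Chung, Graham, and Wilson~\cite{CGW}, and it has been a standard tool in Ramsey theory since the work of Graham, R\"{o}dl, and Ruci\'{n}ski~\cite{GRR}. The main conjecture about it predicts that random graphs have the fewest copies of $F$.

\begin{conjecture}[Kohayakawa, Nagle, R\"{o}dl, and Schacht~\cite{KNRS}]\label{conj:KNRS}
    Let $F$ be a graph, let $0<d<1$ and let $\ve>0$. If $\rho>0$ is small enough, then every $(\rho,d)$-dense graph $G$ satisfies $q(F,G)\geq d^{e(F)}-\ve$.
\end{conjecture}

A graph for which this holds is called \emph{KNRS}. The known examples have special structure. They include complete multipartite graphs~\cite{KNRS}, bipartite graphs satisfying Sidorenko's inequality, odd cycles~\cite{Reiher}, and graphs built by certain gluing and subdivision operations~\cite{JLee,BSW,CLM}. Very recently, H.~Lee~\cite{HLee} showed that generalized joins of KNRS graphs are KNRS, and hence that all cographs are, and Li~\cite{Li} added generalized theta graphs and some chordal graphs.

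To measure how close a general graph comes to the conjecture, define its \emph{KNRS exponent} $\kappa(F)$ to be the least $\kappa\geq 0$ for which Conjecture~\ref{conj:KNRS} holds for $F$ with $d^{\kappa}$ in place of $d^{e(F)}$. Random hosts and the case of complete graphs give
\[
    e(F)\leq\kappa(F)\leq\binom{v(F)}{2},
\]
and $F$ is KNRS precisely when $\kappa(F)=e(F)$. For bipartite $F$, the approximate version of Sidorenko's conjecture due to Conlon, Fox, and Sudakov~\cite{CFS} gives $\kappa(F)\leq e(F)+v(F)$. J.~Lee~\cite{JLee} obtained $\kappa(F)=O(e(F))$ for graphs of bounded tree-width. Such approximate statements have gained in interest since a counterexample to Sidorenko's conjecture was announced~\cite{OpenAI}.

Our main result determines the KNRS exponent of every graph up to a logarithmic factor. Recall that $F$ is \emph{$k$-degenerate} if each of its nonempty subgraphs has a vertex of degree at most $k$. In that case $e(F)\leq k\,v(F)$.

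\begin{theorem}\label{thm:main}
    Every $k$-degenerate graph $F$ with at least one edge satisfies
    \[
        \kappa(F)\leq 250\,e(F)\log_2\frac{2k\,v(F)}{e(F)}.
    \]
    In particular, $\kappa(F)\leq 500\,k\,v(F)$, and $\kappa(F)\leq 250\,e(F)\log_2(4e(F))$.
\end{theorem}

Thus $\kappa(F)=e(F)^{1+o(1)}$ for all graphs, and $\kappa(F)=\Theta(e(F))$ whenever the degeneracy is within a constant factor of the average degree. For $\Delta$-regular graphs, the proof gives $\kappa(F)\leq(4+6/\Delta)e(F)$.

The closest results that we know of concern Ramsey numbers. Dragani\'{c} and Sudakov~\cite{DS} recently used an abundance of cliques to prove $r(F)\leq 2^{O(\Delta)}v(F)$ for graphs of maximum degree $\Delta$. Improving C.~Lee's solution~\cite{CLee} of the Burr--Erd\H{o}s conjecture, Chen and Lin~\cite{ChenLin} proved $r(F)\leq 2^{O(k\chi(F))}v(F)$ for $k$-degenerate graphs. The counting analogues of these bounds are exponents of order $\Delta\,v(F)$ and $k\chi(F)v(F)$. The exponent $O(k\,v(F))$ in Theorem~\ref{thm:main} depends on neither the maximum degree nor the chromatic number, and its order is optimal.

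The method also yields exact results. The \emph{comparability graph} of a finite poset has an edge between every two comparable elements. Bipartite graphs, permutation graphs, complements of interval graphs, and cographs are all comparability graphs.

\begin{theorem}\label{thm:poset}
    Suppose that some element of a finite poset is greater than all of its non-maximal elements. Then the comparability graph of the poset is KNRS.
\end{theorem}

For posets of height two, these are essentially the bipartite graphs with a vertex complete to the other side, for which Conlon, Fox, and Sudakov~\cite{CFS} proved Sidorenko's inequality. Write $F_1\vee F_2$ for the \emph{join}, that is, the disjoint union of $F_1$ and $F_2$ together with all edges between them.

\begin{corollary}\label{cor:join}
    Let $F_1$ be a comparability graph and let $F_2$ be a KNRS graph with at least one vertex. Then $F_1\vee F_2$ is KNRS. Moreover, $\kappa(F_1)\leq e(F_1)+v(F_1)$.
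\end{corollary}

In contrast with the join theorem of~\cite{HLee}, the graph $F_1$ is not assumed to be KNRS. For instance, adding one dominating vertex to \emph{any} bipartite graph produces a KNRS graph. Every cograph on at least two vertices is a disjoint union or a join of smaller cographs, so Corollary~\ref{cor:join} also recovers, by induction, the theorem that cographs are KNRS.

\section{Layered graphs}\label{sec:layers}

We deduce Theorem~\ref{thm:main} from a more flexible bound, in which vertices of large degree are allowed to be more expensive than the others.

\begin{definition}
    Let $\Delta_0,\dots,\Delta_J$ be positive integers. A \emph{$(\Delta_0,\dots,\Delta_J)$-layering} of $F$ is a partition $V(F)=L_0\cup\dots\cup L_J$, with empty parts allowed, such that each vertex of $L_i$ has at most $\Delta_i$ neighbours in $L_i\cup\dots\cup L_J$.
\end{definition}

\begin{theorem}\label{thm:layers}
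    Let $L_0,\dots,L_J$ be a $(\Delta_0,\dots,\Delta_J)$-layering of $F$, and put
    \begin{equation}\label{eq:A}
        A\defeq\max_{0\leq i\leq J}\Big(2^{-i}(2\Delta_i+3)+4\sum_{j<i}2^{-j}\Delta_j\Big)\leq 5\sum_{j=0}^J2^{-j}\Delta_j.
    \end{equation}
    Then $\kappa(F)\leq A\sum_{i=0}^J2^i|L_i|$.
\end{theorem}

With a single layer, this gives $\kappa(F)\leq(2\Delta+3)v(F)$ for graphs of maximum degree $\Delta$, and hence the bound for regular graphs stated above.

We prove Theorems~\ref{thm:poset} and~\ref{thm:layers} by constructing a random map $V(F)\to V(G)$ that has large entropy and is almost always a homomorphism. Entropy arguments based on conditionally independent copies were developed for Sidorenko's conjecture by Szegedy~\cite{Szegedy}, among others, and were applied to Conjecture~\ref{conj:KNRS} by J.~Lee~\cite{JLee}. Our starting point is that, in a locally dense graph, the copy of a random vertex can be made \emph{adjacent} to the original, at an entropy cost of about $\log(1/d)$. So if a random vertex, which we call a \emph{witness}, is adjacent to everything embedded so far, then we can embed the next vertex as an adjacent copy of the witness, conditionally on its embedded neighbours.

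The remaining cost is the information that these neighbours carry about the witness. For comparability graphs it is at most about $\log(1/d)$ per neighbour. For other graphs it may accumulate as the embedding proceeds, and we control it in two ways. First, each vertex chooses its witness at random from a clique, so that the chain rule divides the information among the vertices of the clique. This is in the spirit of the nested neighbourhoods of Fox and Sudakov~\cite{FS} and of the use of cliques in~\cite{DS}. Second, the cliques for the different layers are read off a random branch of a binary tree. Each step down the tree halves the information held by the vertices embedded earlier, which removes the dependence on the maximum degree.

\section{Adjacent copies in locally dense graphs}\label{sec:lemmas}

Throughout, $G$ is a $(\rho,d)$-dense graph on a set $V$ of $n$ vertices, and logarithms are natural unless a base is shown. We use an auxiliary parameter $0<\eta<1$ and set
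\[
    \lambda\defeq\log\frac{1}{d(1-\eta^2)},\qquad \delta\defeq\frac{\lambda}{\log(1/\eta)}.
\]
As $\eta\to0$, we have $\lambda\to\log(1/d)$ and $\delta\to0$. Two random vertices $X,X'$ are \emph{linked} if $\Prob(XX'\notin E(G))\leq\delta$.

We write $H$ for entropy and $I$ for mutual information. For a random element $X$ of $V^r$ and a random variable $B$, define
\[
    D(X\mid B)\defeq r\log n-H(X\mid B)\geq0,
\]
and let $D(X)\defeq r\log n-H(X)$. The following properties are standard consequences of the chain rule.

\begin{fact}\label{fact:entropy}
    Let $X,X'$ be tuples of random vertices and let $B,B',Z$ be random variables.
    \begin{enumerate}[(a)]
        \item $D(X,X'\mid B)=D(X\mid B)+D(X'\mid X,B)$.
        \item $D(X\mid B,B')=D(X\mid B)+I(X;B'\mid B)$. In particular, both terms on the right are at most $D(X\mid B,B')$.
        \item If $B$ and $B'$ are independent given $Z$, then $I(B;X\mid Z)+I(B';X\mid Z)\leq I(B,B';X\mid Z)$.
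    \end{enumerate}
\end{fact}

The first lemma turns a random map into a count.

\begin{lemma}\label{lem:count}
    Let $F$ be a graph and let $K\geq0$. Suppose that for all $0<d,\eta<1$ there is $\rho>0$ such that every $(\rho,d)$-dense graph admits random vertices $X=(X_u)_{u\in V(F)}$ with $D(X)\leq K\lambda$, where $X_u$ and $X_w$ are linked for all $uw\in E(F)$. Then $\kappa(F)\leq K$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:count}]
    Let $\beta\leq e(F)\delta$ be the probability that $X$ is not a homomorphism, and let $h$ be the binary entropy function. Take $\eta$ so small that $e(F)\delta\leq1/2$. Conditioning on whether $X$ is a homomorphism gives
    \[
        H(X)\leq h(\beta)+(1-\beta)\log t(F,G)+\beta\,v(F)\log n.
    \]
    After rearranging,
    \[
        \log\frac1{q(F,G)}\leq\frac{D(X)+h(\beta)}{1-\beta}\leq\frac{K\lambda+h(e(F)\delta)}{1-e(F)\delta}.
    \]
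    The right-hand side does not depend on $G$ and tends to $K\log(1/d)$ as $\eta\to0$.
\end{proof}

Local denseness enters our constructions only through the next lemma.

\begin{lemma}\label{lem:coupling}
    Let $M\geq1$ and $\rho\leq\eta^2/M$, and let $\mu$ be a probability distribution on $V$ with $0<\mu(x)\leq M/n$ for all $x$. Then there is a distribution $\pi_\mu$ on $V^2$, with both marginals equal to $\mu$, such that a pair $(X,X')$ with this distribution is linked and satisfies $I(X;X')\leq\lambda$. Moreover,
    \begin{equation}\label{eq:ratio}
        \eta^2\leq\frac{\pi_\mu(x,y)}{\mu(x)\mu(y)}\leq\eta^{-2}\qquad\text{for all }x,y\in V.
    \end{equation}
\end{lemma}

We prove Lemma~\ref{lem:coupling} in the Appendix. For each $\mu$, we fix one choice of $\pi_\mu$ once and for all.

\begin{definition}\label{def:copy}
    Let $\mathbf X$ be a tuple of random vertices, let $X$ be one of its coordinates, and let $B$ be a possibly empty subtuple of the other coordinates. Let $\mu_b$ be the distribution of $X$ given $B=b$. An \emph{adjacent copy of $X$ over $B$} is a new random vertex $X'$ with
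    \[
        \Prob(X'=y\mid\mathbf X)=\frac{\pi_{\mu_B}(X,y)}{\mu_B(X)}.
    \]
\end{definition}

We need to know that Lemma~\ref{lem:coupling} applies to each $\mu_b$. Call an $r$-tuple of random vertices \emph{$M$-tame} if every point of $V^r$ has probability between $M^{-1}n^{-r}$ and $Mn^{-r}$. If $\mathbf X$ is $M$-tame, then so are its subtuples, and hence $M^{-2}\leq n\mu_b(x)\leq M^2$. So $X'$ is defined when $\rho\leq\eta^2/M^2$, and by~\eqref{eq:ratio} the tuple $(\mathbf X,X')$ is $(M^3/\eta^2)$-tame. All our constructions start from a uniformly random vertex, which is $1$-tame, and add a number of adjacent copies that does not depend on $G$. They are therefore well defined once $\rho$ is small enough in terms of this number and $\eta$, and we assume this from now on.

\begin{observation}\label{obs:copy}
    An adjacent copy $X'$ of $X$ over $B$ has the following properties.
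    \begin{enumerate}[(a)]
        \item Given $(X,B)$, the vertex $X'$ is independent of $\mathbf X$.
        \item $(X',B)$ and $(X,B)$ have the same distribution, and $I(X;X'\mid B)\leq\lambda$.
        \item $X'$ is linked to $X$, and to every coordinate of $B$ that is linked to $X$.
        \item $D(X'\mid\mathbf X)=D(X'\mid X,B)\leq D(X\mid B)+\lambda$.
    \end{enumerate}
\end{observation}

Indeed, (a) is part of the definition. Given $B=b$, the pair $(X,X')$ has distribution $\pi_{\mu_b}$, which gives (b) and (c). Property (d) follows from (a), (b), and Fact~\ref{fact:entropy}(b).

We now iterate this operation along a finite poset $P$. For $a\in P$, write $\dn a\defeq\{b\in P:b<a\}$. A set $S\subseteq P$ is a \emph{down-set} if $\dn a\subseteq S$ for all $a\in S$. By transitivity, $\dn a$ is itself a down-set.

\begin{definition}
    The \emph{$P$-system} is the following tuple $(Z,Y)$, where $Y=(Y_a)_{a\in P}$. First, $Z$ is a uniformly random vertex. Then, going through $P$ in a fixed linear extension, we let $Y_a$ be an adjacent copy of $Z$ over $Y_{\dn a}$. Here $Y_S$ stands for $(Y_a)_{a\in S}$.
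\end{definition}

\begin{lemma}\label{lem:system}
    The $P$-system has the following properties.
    \begin{enumerate}[(a)]
        \item Each $Y_a$ is linked to $Z$, and to $Y_b$ for all $b<a$.
        \item $D(Z\mid Y_S)\leq\lambda|S|$ for every down-set $S$.
        \item $D(Y_a\mid Z,Y_{\dn a})\leq\lambda(|\dn a|+1)$ for all $a$, and $D(Z,Y)\leq\lambda\sum_{a\in P}(|\dn a|+1)$.
        \item If $S$ and $S'$ are disjoint down-sets, then $Y_S$ and $Y_{S'}$ are independent given $Z$.
    \end{enumerate}
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:system}]
    Part (a) follows from Observation~\ref{obs:copy}(c).

    For (b), take $a\in S$ and let $S_a$ be the set of elements of $S$ that precede $a$ in the linear extension. Since $S$ is a down-set, $\dn a\subseteq S_a$. By Observation~\ref{obs:copy}(a) and Fact~\ref{fact:entropy}(b),
    \begin{align*}
        I(Z;Y_a\mid Y_{S_a})&=D(Y_a\mid Z,Y_{S_a})-D(Y_a\mid Y_{S_a})\\
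        &\leq D(Y_a\mid Z,Y_{\dn a})-D(Y_a\mid Y_{\dn a})=I(Z;Y_a\mid Y_{\dn a})\leq\lambda.
    \end{align*}
    As $D(Z)=0$, summing over $a\in S$ gives $D(Z\mid Y_S)=I(Z;Y_S)\leq\lambda|S|$.

    Part (c) follows from Observation~\ref{obs:copy}(d), part (b) with $S=\dn a$, and the chain rule.

    For (d), the mass function of $Y$ given $Z$ is the product over $a\in P$ of the conditional mass functions of $Y_a$ given $(Z,Y_{\dn a})$. Summing out the coordinates outside a down-set, from last to first, leaves the product over that down-set. The product over $S\cup S'$ is the product over $S$ times the product over $S'$.
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

We begin with the exact results, which need only Lemma~\ref{lem:system}.

\begin{proof}[Proof of Theorem~\ref{thm:poset}]
    Let $F$ be the comparability graph, let $P$ be the subposet of non-maximal elements, and let $z$ be greater than every element of $P$. Then $z$ is maximal. Let $R$ be the set of the other maximal elements. For each $u\in R$, the set $\dn u$ is a down-set of $P$, and
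    \[
        e(F)=\sum_{a\in P}(|\dn a|+1)+\sum_{u\in R}|\dn u|.
    \]
    Take the $P$-system $(Z,Y)$, and map $z$ to $Z$ and each $a\in P$ to $Y_a$. For each $u\in R$ in turn, sample $X_u$ from the conditional distribution of $Z$ given $Y_{\dn u}$, independently of all earlier variables given $Y_{\dn u}$. Then $(X_u,Y_{\dn u})$ is distributed as $(Z,Y_{\dn u})$. So, by Lemma~\ref{lem:system}(a), the images of the two ends of every edge of $F$ are linked. By the chain rule and Lemma~\ref{lem:system}(b) and (c),
    \[
        D(Z,Y,X_R)=D(Z,Y)+\sum_{u\in R}D(Z\mid Y_{\dn u})\leq\lambda\,e(F).
    \]
    Lemma~\ref{lem:count} gives $\kappa(F)\leq e(F)$.
\end{proof}

The next proof places a KNRS graph on an independent set of twins, a step that also appears in~\cite{HLee}.

\begin{proof}[Proof of Corollary~\ref{cor:join}]
    Let $s\defeq v(F_2)$ and let $\overline{K_s}$ be the edgeless graph on $s$ vertices. Placing an antichain of size $s$ above a poset for $F_1$, we see from Theorem~\ref{thm:poset} that $F_1\vee\overline{K_s}$ is KNRS.

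    Fix $0<\ve<1$. If $U\subseteq V$ has size at least $\ve n$, then $G[U]$ is $(\rho/\ve,d)$-dense. Since $F_2$ is KNRS, for small enough $\rho$ we have
    \[
        t(F_2,G[U])\geq d^{e(F_2)}|U|^s-\ve n^s.
    \]
    This also holds when $|U|<\ve n$, as the right-hand side is then negative. Apply it to the common neighbourhood of the image of each homomorphism $F_1\to G$, and sum. We obtain
    \[
        q(F_1\vee F_2,G)\geq d^{e(F_2)}q(F_1\vee\overline{K_s},G)-\ve,
    \]
    so $F_1\vee F_2$ is KNRS. The last assertion follows from $q(F_1,G)\geq q(F_1\vee K_1,G)$.
\end{proof}

For general graphs, we use a $P$-system as a supply of witnesses.

\begin{proof}[Proof of Theorem~\ref{thm:layers}]
    Consider the complete binary tree with its root at level $J$ and its leaves at level $0$. Replace each node $\sigma$ of level $i$ by a chain
    \[
        a_{\sigma,1}<a_{\sigma,2}<\dots<a_{\sigma,2\Delta_i},
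    \]
    and place this chain above the chains of all proper descendants of $\sigma$. Call the resulting poset $P$. Let $P_\sigma$ be the down-set formed by the chains of $\sigma$ and its descendants. If $\sigma$ has level $i$, then
    \[
        |\dn a_{\sigma,c}|=b_i+c-1,\qquad\text{where } b_i\defeq\sum_{j<i}2^{i-j}\cdot2\Delta_j.
    \]
    The definition~\eqref{eq:A} of $A$ gives
    \begin{equation}\label{eq:base}
        b_i+\Delta_i+\tfrac32\leq2^{i-1}A\qquad\text{for all }i.
    \end{equation}
    Let $(Z,Y)$ be the $P$-system.

    A \emph{plan} $\omega$ consists of a path $\sigma_J,\dots,\sigma_0$ from the root to a leaf, together with a number $c(u)\in\{1,\dots,2\Delta_i\}$ for each $i$ and each $u\in L_i$. It assigns to $u\in L_i$ the element $a(u)\defeq a_{\sigma_i,c(u)}$. All these elements lie in one chain of $P$. Order $V(F)$ by decreasing $a(u)$, breaking ties by a fixed order. In particular, higher layers come first.

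    For a plan $\omega$ and a set $U\subseteq V(F)$, the \emph{$(U,\omega)$-process} starts from $(Z,Y)$ and goes through $U$ in this order. When it reaches $u$, it adds
    \[
        \text{an adjacent copy $X_u$ of $Y_{a(u)}$ over $\big(Y_{\dn a(u)},X_{N^-(u)}\big)$,}
    \]
    where $N^-(u)$ is the set of neighbours of $u$ in $U$ that precede $u$.

    \begin{claim}\label{clm:linked}
        In the $(U,\omega)$-process, $X_u$ and $X_w$ are linked for every edge $uw$ of $F[U]$.
    \end{claim}

    \begin{proof}[Proof of Claim~\ref{clm:linked}]
        Suppose that $w$ precedes $u$. By Lemma~\ref{lem:system}(a) and Observation~\ref{obs:copy}(c), $X_w$ is linked to $Y_b$ for every $b\leq a(w)$, and hence to $Y_{a(u)}$. Since $w\in N^-(u)$, Observation~\ref{obs:copy}(c) shows that $X_u$ is linked to $X_w$.
    \end{proof}

    Define the \emph{cost} of $u\in U$ in the $(U,\omega)$-process by
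    \[
        \gamma_{U,\omega}(u)\defeq D\big(X_u\mid Z,Y,(X_w)_{w\in U\text{ preceding }u}\big).
    \]
    We stress that all entropies are computed for a fixed plan. The symbol $\E_\omega$ denotes the average of the resulting numbers over all plans, so under it the path and the numbers $c(u)$ are uniform and independent.

    \begin{claim}\label{clm:cost}
        For all $U\subseteq V(F)$, all $i$, and all $u\in U\cap L_i$, we have $\E_\omega\gamma_{U,\omega}(u)\leq2^iA\lambda$.
    \end{claim}

    \begin{proof}[Proof of Claim~\ref{clm:cost}]
        We use induction on $|U|$, the empty set being trivial. Fix $u\in U\cap L_i$ and put $U'\defeq U\setminus\{u\}$. Let $S$ be the set of neighbours of $u$ in $U\cap(L_i\cup\dots\cup L_J)$, so that $|S|\leq\Delta_i$ and $N^-(u)\subseteq S$ for every plan. Write $X'_w$ for the vertices generated by the $(U',\omega)$-process. This process does not depend on $c(u)$.

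        The $(U,\omega)$-process and the $(U',\omega)$-process follow the same rules until $u$ is reached. Thus $(Z,Y,X_{N^-(u)})$ and $(Z,Y,X'_{N^-(u)})$ have the same distribution. With $a\defeq a(u)$, we get
        \begin{align}
            \gamma_{U,\omega}(u)&\leq\lambda+D\big(Y_a\mid Y_{\dn a},X'_{N^-(u)}\big)\label{eq:cost-1}\\
            &\leq\lambda+D\big(Y_a\mid Z,Y_{\dn a},X'_S\big)\label{eq:cost-2}\\
            &\leq\lambda\big(1+b_i+c(u)\big)+I\big(Y_a;X'_S\mid Z,Y_{\dn a}\big).\label{eq:cost-3}
        \end{align}
        Here \eqref{eq:cost-1} is Observation~\ref{obs:copy}(d), inequality \eqref{eq:cost-2} follows from Fact~\ref{fact:entropy}(b), and \eqref{eq:cost-3} follows from Fact~\ref{fact:entropy}(b) and Lemma~\ref{lem:system}(c).

        Now let $c(u)$ range over $\{1,\dots,2\Delta_i\}$ while the rest of the plan stays fixed. The distribution of $(Z,Y,X'_S)$ does not change, and $\dn a_{\sigma_i,c+1}=\dn a_{\sigma_i,c}\cup\{a_{\sigma_i,c}\}$. By the chain rule, the information terms in~\eqref{eq:cost-3} therefore sum to at most $I(Y_{P_{\sigma_i}};X'_S\mid Z)$. For $i\leq j\leq J$, define
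        \[
            S_j\defeq S\cap(L_j\cup\dots\cup L_J),\qquad I_j\defeq\E_\omega\, I\big(Y_{P_{\sigma_j}};X'_{S_j}\mid Z\big),
        \]
        and let $S_{J+1}\defeq\emptyset$ and $I_{J+1}\defeq0$. The mean of $c(u)$ is $\Delta_i+\frac12$. Averaging~\eqref{eq:cost-3} and using~\eqref{eq:base}, we obtain
        \begin{equation}\label{eq:cost-4}
            \E_\omega\gamma_{U,\omega}(u)\leq2^{i-1}A\lambda+\frac{I_i}{2\Delta_i}.
        \end{equation}

        It remains to bound $I_i$. Fix $j$ with $i\leq j\leq J$. Expand $I(Y_{P_{\sigma_j}};X'_{S_j}\mid Z)$ by the chain rule, taking $X'_{S_{j+1}}$ first and then the vertices of $S\cap L_j$ in the order in which they are generated. The term of $w\in S\cap L_j$ is conditioned only on $Z$ and on vertices generated before $X'_w$. By Fact~\ref{fact:entropy}(b), it is at most $\gamma_{U',\omega}(w)$. The induction hypothesis now gives
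        \begin{equation}\label{eq:new}
            I_j\leq\E_\omega\, I\big(Y_{P_{\sigma_j}};X'_{S_{j+1}}\mid Z\big)+|S\cap L_j|\,2^jA\lambda.
        \end{equation}

        The first term on the right is at most $I_{j+1}/2$. This is trivial for $j=J$. For $j<J$, fix $\sigma_{j+1}$ and all the numbers $c(w)$, and let $\tau,\tau'$ be the children of $\sigma_{j+1}$. The layers above $L_j$ are processed first, so the distribution of $(Z,Y,X'_{S_{j+1}})$ does not depend on how the path continues below $\sigma_{j+1}$. The sets $P_\tau$ and $P_{\tau'}$ are disjoint down-sets contained in $P_{\sigma_{j+1}}$. By Lemma~\ref{lem:system}(d) and Fact~\ref{fact:entropy}(c),
        \[
            I\big(Y_{P_\tau};X'_{S_{j+1}}\mid Z\big)+I\big(Y_{P_{\tau'}};X'_{S_{j+1}}\mid Z\big)\leq I\big(Y_{P_{\sigma_{j+1}}};X'_{S_{j+1}}\mid Z\big).
        \]
        Since $\sigma_j$ is equally likely to be $\tau$ or $\tau'$, the assertion follows.

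        Dividing~\eqref{eq:new} by $2^j$, we find that
        \[
            2^{-j}I_j\leq2^{-(j+1)}I_{j+1}+|S\cap L_j|A\lambda.
        \]
        Summing over $j$ gives $I_i\leq2^i|S|A\lambda\leq2^i\Delta_iA\lambda$. Substituting this into~\eqref{eq:cost-4} proves the claim.
    \end{proof}

    Take $U=V(F)$. By Fact~\ref{fact:entropy} and Claim~\ref{clm:cost}, there is a plan $\omega$ for which $X=(X_u)_{u\in V(F)}$ satisfies
    \[
        D(X)\leq D(X\mid Z,Y)=\sum_{u\in V(F)}\gamma_{U,\omega}(u)\leq\lambda A\sum_{i=0}^J2^i|L_i|.
    \]
    Every process above uses at most $|P|+v(F)$ adjacent copies, so a single $\rho$, depending only on $\eta$ and the layering, suffices for all of them. The theorem follows from Claim~\ref{clm:linked} and Lemma~\ref{lem:count}.
\end{proof}

Finally, we choose the layering. As in~\cite{CLee}, we repeatedly remove the vertices of small degree. Our threshold starts at the average degree and doubles until it reaches the order of the degeneracy.

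\begin{proof}[Proof of Theorem~\ref{thm:main}]
    Deleting isolated vertices leaves $\kappa(F)$ unchanged and does not increase any of the claimed bounds, so we may assume that there are none. The average degree $\alpha\defeq2e(F)/v(F)$ then satisfies $1\leq\alpha\leq2k$. Let $r$ be the least integer with $2^r\alpha\geq8k$, so that $r\geq2$. Put
    \[
        \Delta_i\defeq
        \begin{cases}
            \lfloor2^i\alpha\rfloor&\text{if }0\leq i<r,\\
            8k&\text{if }i\geq r.
        \end{cases}
    \]
    Let $U_0\defeq V(F)$, let $U_{i+1}$ be the set of vertices of degree greater than $\Delta_i$ in $F[U_i]$, and let $L_i\defeq U_i\setminus U_{i+1}$. As $F[U_i]$ has at most $k|U_i|$ edges, we have $|U_{i+1}|\leq|U_i|/4$ for $i\geq r$. Hence $U_{J+1}=\emptyset$ for some $J\geq r$, and $L_0,\dots,L_J$ is a $(\Delta_0,\dots,\Delta_J)$-layering. By the choice of $r$,
    \begin{equation}\label{eq:sum-1}
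        \sum_{i}2^{-i}\Delta_i\leq r\alpha+2^{1-r}\cdot8k\leq(r+2)\alpha.
    \end{equation}

    For $1\leq i\leq r$, every $u\in U_i$ has $\deg_F(u)>2^{i-1}\alpha$, that is, $2^i<2\deg_F(u)/\alpha$. Also,
    \[
        \sum_{i\geq r}2^i|L_i|\leq\sum_{i\geq r}2^i4^{r-i}|U_r|=2^{r+1}|U_r|.
    \]
    The sets $L_0,\dots,L_{r-1},U_r$ partition $V(F)$, so
    \begin{equation}\label{eq:sum-2}
        \sum_i2^i|L_i|\leq|L_0|+\sum_{u\in V(F)}\frac{4\deg_F(u)}{\alpha}\leq5v(F).
    \end{equation}
    By Theorem~\ref{thm:layers}, \eqref{eq:sum-1}, and \eqref{eq:sum-2},
    \[
        \kappa(F)\leq25(r+2)\alpha\,v(F)=50(r+2)e(F).
    \]
    Let $x\defeq2k\,v(F)/e(F)=4k/\alpha\geq2$. The minimality of $r$ gives $2^r<16k/\alpha=4x$, so $r+2\leq4+\log_2x\leq5\log_2x$. This proves the first bound. The second follows from $\log_2x\leq x$. For the third, apply the first bound with $k=e(F)$ and use $x\leq4k$.
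\end{proof}

\section{Concluding remarks}\label{sec:concluding}

We have shown that the exponent in Conjecture~\ref{conj:KNRS} is correct up to a logarithmic factor for every graph, and up to a constant factor when the degeneracy is comparable to the average degree. This does not decide the conjecture itself, and we were unable to remove the logarithm in general. By the Cauchy--Schwarz inequality, the bound of Theorem~\ref{thm:layers} is at least $\big(\sum_i\sqrt{\Delta_i|L_i|}\big)^2$. It therefore loses an unbounded factor when the edges are spread evenly over many layers.

\begin{question}
    Is there an absolute constant $C$ such that $\kappa(F)\leq C\,e(F)$ for every graph $F$?
\end{question}

Corollary~\ref{cor:join} suggests a much stronger possibility, which would make Conjecture~\ref{conj:KNRS} asymptotically correct in the exponent for all graphs of large average degree.

\begin{question}
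    Does every graph $F$ satisfy $\kappa(F)\leq e(F)+O(v(F))$?
\end{question}

Our proof for comparability graphs relies on the fact that the earlier neighbours of a vertex form a down-set. For other sets $S$, we do not have the bound of Lemma~\ref{lem:system}(b).

\begin{thebibliography}{99}

\bibitem{BSW} D. Brada\v{c}, B. Sudakov, and Y. Wigderson, \emph{Counting subgraphs in locally dense graphs}, arXiv:2406.12418.

\bibitem{CLM} H. Chen, Y. Lin, and J. Ma, \emph{Kohayakawa--Nagle--R\"{o}dl--Schacht conjecture for subdivisions}, arXiv:2407.10861.

\bibitem{ChenLin} W. Chen and Q. Lin, \emph{Ramsey numbers of degenerate graphs: a single-exponential bound}, arXiv:2612.04043.

\bibitem{CGW} F. R. K. Chung, R. L. Graham, and R. M. Wilson, \emph{Quasi-random graphs}, Combinatorica \textbf{9} (1989), 345--362.

\bibitem{CFS} D. Conlon, J. Fox, and B. Sudakov, \emph{An approximate version of Sidorenko's conjecture}, Geom. Funct. Anal. \textbf{20} (2010), 1354--1366.

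\bibitem{DS} N. Dragani\'{c} and B. Sudakov, \emph{Ramsey numbers of sparse graphs: the power of many cliques}, arXiv:2612.02430.

\bibitem{FS} J. Fox and B. Sudakov, \emph{Density theorems for bipartite graphs and related Ramsey-type results}, Combinatorica \textbf{29} (2009), 153--196.

\bibitem{GRR} R. L. Graham, V. R\"{o}dl, and A. Ruci\'{n}ski, \emph{On graphs with linear Ramsey numbers}, J. Graph Theory \textbf{35} (2000), 176--192.

\bibitem{KNRS} Y. Kohayakawa, B. Nagle, V. R\"{o}dl, and M. Schacht, \emph{Weak hypergraph regularity and linear hypergraphs}, J. Combin. Theory Ser. B \textbf{100} (2010), 151--160.

\bibitem{CLee} C. Lee, \emph{Ramsey numbers of degenerate graphs}, Ann. of Math. \textbf{185} (2017), 791--829.

\bibitem{HLee} H. Lee, \emph{Counting cographs in locally dense graphs}, arXiv:2610.13820.

\bibitem{JLee} J. Lee, \emph{On some graph densities in locally dense graphs}, Random Structures Algorithms \textbf{58} (2021), 322--344.

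\bibitem{Li} R. Li, \emph{Some advances on the Kohayakawa--Nagle--R\"{o}dl--Schacht conjecture}, arXiv:2612.09732.

\bibitem{OpenAI} OpenAI, \emph{A counterexample to Sidorenko's conjecture}, preprint, September 2026, \url{https://github.com/openai/math}.

\bibitem{Reiher} C. Reiher, \emph{Counting odd cycles in locally dense graphs}, J. Combin. Theory Ser. B \textbf{105} (2014), 1--5.

\bibitem{Sinkhorn} R. Sinkhorn, \emph{A relationship between arbitrary positive matrices and doubly stochastic matrices}, Ann. Math. Statist. \textbf{35} (1964), 876--879.

\bibitem{Szegedy} B. Szegedy, \emph{An information theoretic approach to Sidorenko's conjecture}, arXiv:1406.6738.

\end{thebibliography}

\appendix

\section{Appendix}\label{sec:appendix}

The proof of Lemma~\ref{lem:coupling} combines the symmetric form of Sinkhorn's matrix scaling~\cite{Sinkhorn} with a variant of Reiher's inequality~\cite{Reiher}. We include both short arguments.

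\begin{proof}[Proof of Lemma~\ref{lem:coupling}]
    Let $W(x,y)\defeq1$ if $xy\in E(G)$, and let $W(x,y)\defeq\eta$ otherwise, including when $x=y$.

    \begin{claim}\label{clm:weighted}
        If $\nu$ is a probability distribution on $V$ with $\nu(x)\leq M/(\eta n)$ for all $x$, then
        \[
            \sum_{x,y\in V}W(x,y)\nu(x)\nu(y)\geq d(1-\eta^2).
        \]
    \end{claim}

    \begin{proof}[Proof of Claim~\ref{clm:weighted}]
        Every $U\subseteq V$ satisfies $2e_G(U)\geq d(|U|^2-\rho^2n^2)$, since the right-hand side is negative when $|U|<\rho n$. Put $m\defeq\eta n/M$, and form $U$ by including each $x$ independently with probability $m\nu(x)\leq1$. Then $\E|U|^2\geq m^2$. As $\rho n\leq\eta m$, we get
        \[
            m^2\sum_{x,y}W(x,y)\nu(x)\nu(y)\geq\E[2e_G(U)]\geq d(1-\eta^2)m^2.\qedhere
        \]
    \end{proof}

    For $f\colon V\to(0,\infty)$, let
    \[
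        \Psi(f)\defeq\frac12\sum_{x,y}W(x,y)f(x)f(y)\mu(x)\mu(y)-\sum_x\mu(x)\log f(x).
    \]
    We have $\Psi(f)\geq\sum_x\big(\frac\eta2\mu(x)^2f(x)^2-\mu(x)\log f(x)\big)$. Each summand is bounded below, and tends to infinity as $f(x)$ tends to $0$ or to $\infty$. So $\Psi$ has a minimizer $f$, and setting the partial derivatives to zero gives
    \begin{equation}\label{eq:scaling}
        f(x)\sum_yW(x,y)f(y)\mu(y)=1\qquad\text{for all }x\in V.
    \end{equation}
    Hence
    \[
        \pi_\mu(x,y)\defeq W(x,y)f(x)f(y)\mu(x)\mu(y)
    \]
    is a probability distribution with both marginals equal to $\mu$.

    Let $s\defeq\sum_xf(x)\mu(x)$. Since $\eta\leq W\leq1$, equation~\eqref{eq:scaling} gives $1/s\leq f(x)\leq1/(\eta s)$. Averaging with respect to $\mu$ yields $1\leq s^2\leq1/\eta$. Together, these bounds imply~\eqref{eq:ratio}. They also show that the distribution $\nu\defeq f\mu/s$ satisfies $\nu(x)\leq\mu(x)/\eta\leq M/(\eta n)$. By Claim~\ref{clm:weighted},
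    \[
        \frac1{s^2}=\sum_{x,y}W(x,y)\nu(x)\nu(y)\geq d(1-\eta^2),
    \]
    that is, $2\log s\leq\lambda$.

    Finally, let $(X,X')$ have distribution $\pi_\mu$, and put $\beta\defeq\Prob(XX'\notin E(G))$. By Jensen's inequality,
    \[
        0\leq I(X;X')=2\sum_x\mu(x)\log f(x)+\E\log W(X,X')\leq\lambda-\beta\log(1/\eta).
    \]
    Therefore $I(X;X')\leq\lambda$ and $\beta\leq\delta$, as required.
\end{proof}

\end{document}
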